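# Common learning with finite and infinite knowledge gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents who each learn an unknown parameter from private signals may never come to hold it as approximate common knowledge. With finitely many signals drawn independently in each round, this failure cannot occur. For signals generated by a hidden Markov chain, a counterexample and some sufficient conditions are known, but no characterisation.

We show that no effective characterisation exists. Common learning is $\Pi^0_3$-complete, already for two agents, two parameter values and ergodic chains. Even where it takes place, it can be slower than any computable bound.

The obstruction lies in long intervals without common knowledge of the hidden state. If these intervals have finite mean length, we prove that individual learning implies common learning, for any number of agents. If they are bounded, the two proceed at the same speed.

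## 1. Introduction

A joint venture that pays off only in the right circumstances requires more than each participant's confidence in those circumstances. Each must also be confident that the others are, and so on. Rubinstein's electronic mail game [12] shows that no finite number of these levels suffices. Monderer and Samet [10] identified common $q$-belief as the appropriate approximation of common knowledge.

Cripps, Ely, Mailath and Samuelson [5] asked whether agents reach this state by accumulating private observations, a property they call *common learning*. They proved that it follows from individual learning when the signals are finite and independent across rounds. For independent signals with full support, Frick, Iijima and Ishii [7] showed that the two kinds of learning have the same exponential rate.

Once the signals depend on the past, the implication can fail. In a second article [6], Cripps et al. took up the question of when it holds for signals generated by a finite hidden Markov chain. They gave a counterexample and two sufficient conditions: a recurring public signal that reveals the hidden state, and a quantitative separation between the signal distributions. This left open the problem of characterising the hidden Markov structures that are commonly learned.

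We read this as a decision problem and determine its exact complexity. The method comes from the work of Berwanger and Mathew [2] on distributed synthesis. They cut a play at the rounds where the state is common knowledge. Higher-order uncertainty is then confined to the *knowledge gaps* between the cuts, and these can be treated separately. Their setting has no probabilities, but the same gaps turn out to govern approximate common knowledge.

We obtain the following results.

1. Common learning is $\Pi^0_3$-complete. Hardness holds for two agents, two parameter values and ergodic chains, with exponentially fast individual learning. Thus no arithmetical criterion can have a simpler quantifier structure than the definition (Theorem 4.3).
2. There is a fixed ergodic structure where individual learning is exponentially fast and common learning occurs, but not within any computable time bound (Corollary 4.4).
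3. If the knowledge gaps have finite mean, individual learning implies common learning. This holds for any number of agents, and needs no public signal, full support or ergodicity (Theorem 6.3).
4. If the state is mutual knowledge infinitely often on every path, common learning is decidable in polynomial time. Its failure probability is then at most a constant times that of individual learning at a higher confidence level (Corollary 6.5).

Three arguments carry the proofs. First, chains of indistinguishable histories can simulate a linear bounded automaton, an idea we take from [2] and from Berwanger and van den Bogaard [3]. Second, a random delay of one round lets higher-order beliefs push almost all of a typical history beyond the horizon. This exposes a single computation that occupies the entire history. Third, the slices between cuts are conditionally independent, and an inequality of Ahlswede and Gács [1] prevents doubt from spreading across independent slices.

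## 2. Basic notions

### 2.1 Sources

A *source* for $n$ agents has a finite set of states, an initial state, and for each state a probability distribution over finitely many outgoing transitions. Each transition carries one observation for each agent. In algorithmic statements, all probabilities are rational.

A *history* of length $t$ is a path of $t$ transitions of positive probability from the initial state. The *word* of an agent is her sequence of observations. The histories that give her the same word form an *information set*.

A source is *ergodic* if the states that can be visited after round $0$ form an irreducible aperiodic chain. Taking transitions as states yields a hidden Markov model of the usual form and preserves ergodicity. Independent, identically distributed signals correspond to sources with one state.

### 2.2 Common belief and learning

Consider a finite probability space with one information partition per agent. An event $F$ is *$q$-evident* if $P(F\mid I)\ge q$ for every information set $I$, of any agent, that meets $F$. Following [10], an event $E$ is *common $q$-belief* at a point if this point lies in a $q$-evident event $F$ such that $P(E\mid I)\ge q$ whenever $I$ meets $F$.

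A *learning structure* is a finite family of sources $(S_\theta)_{\theta\in\Theta}$ with a positive prior on $\Theta$. At horizon $t$, the sample space consists of the pairs of a parameter $\theta$ and a history of $S_\theta$ of length $t$. Each agent sees only her word. We write $P_\theta$ for the law of $S_\theta$, and set

$$
\begin{aligned}
e_t(\theta,q)&=P_\theta(\text{some agent gives }\theta\text{ a posterior below }q),\\
f_t(\theta,q)&=P_\theta(\theta\text{ is not common }q\text{-belief}).
\end{aligned}
$$

Both quantities are nondecreasing in $q$, and $e_t\le f_t$. The structure is *individually learned* if $e_t(\theta,q)\to0$ for all $\theta$ and all $q<1$. It is *commonly learned* if the same holds for $f_t$.

The following standard observation lets us work in one source at a time.

**Lemma 2.1.**

(i) *Let $F$ be $p$-evident in $S_\theta$, and suppose that all posteriors of $\theta$ are at least $p$ on $F$. Then $\theta$ is common $p^2$-belief on $\{\theta\}\times F$.*

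(ii) *If $\theta$ is common $q$-belief at $(\theta,\pi)$, then $\pi$ lies in a $(2q-1)$-evident event of $S_\theta$ on which all posteriors of $\theta$ are at least $q$.*

*Proof.* For (i), use $P(\{\theta\}\times F\mid I)=P(\theta\mid I)\,P_\theta(F\mid I)$. For (ii), let $F'$ witness the common belief, and put $F=\{\pi':(\theta,\pi')\in F'\}$. If $I$ meets $\{\theta\}\times F$, then

$$P_\theta(F\mid I)\ge P(F'\text{ and }\theta\mid I)\ge 2q-1.\qquad\square$$

Individual learning is well understood. For two sources and one agent, let $o_t=\sum_y\min(P(y),P'(y))$, where $y$ ranges over her words of length $t$. This is the least total error of a test between the two sources.

**Theorem 2.2** (Kiefer and Sistla [9])**.** *It is decidable in polynomial time whether $o_t\to0$. If so, the convergence is exponentially fast.*

Individual learning provides tests of vanishing error, so it forces $o_t\to0$ for every agent and every pair of parameters. Conversely, if the posterior of $\theta$ at $y$ is below $q$, then $P_{\theta'}(y)\ge\kappa P_\theta(y)$ for some $\theta'\ne\theta$, where $\kappa>0$ depends only on $q$ and the prior. Hence $e_t(\theta,q)$ is at most a constant times the sum of the relevant terms $o_t$. Individual learning is therefore decidable in polynomial time, and it is exponentially fast whenever it occurs.

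### 2.3 Linear bounded automata

We use deterministic linear bounded automata whose tape alphabet $T$ contains the input letters $\mathtt a,\mathtt b$. A *configuration* is any word $\vdash x\,s\,y\dashv$ with $x,y\in T^*$ and $s$ a control state. A step rewrites the window formed by $s$ and its two neighbours, preserving the length and the end markers. Thus a configuration has at most one successor and boundedly many predecessors.

On an input $x$ of length $\ell$, the automaton starts in $\vdash s_0x\dashv$. It accepts by reaching $\vdash s_f\mathtt b^\ell\dashv$, and no step applies in state $s_f$. For such an automaton $\mathcal A$, put

$$\mu(\ell)=\min\{k:\mathcal A\text{ accepts }\mathtt a^k\mathtt b^{\ell-k}\},\qquad \min\emptyset=\infty .$$

**Lemma 2.3.** *Given $\mathcal A$, the question whether $\mu(\ell)\to\infty$ is $\Pi^0_3$-hard.*

*Proof.* Consider a statement $\forall k\,\exists m\,\forall j\,R(k,m,j)$ with $R$ decidable. A Turing machine dovetails the following searches. For each $k$ it keeps a candidate $m$, initially $0$, and looks for a $j$ that refutes it. On success it announces $k$ in unary and increments the candidate. The statement holds if, and only if, every $k$ is announced finitely often.

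Let $\mathcal A$ accept $\mathtt a^k\mathtt b^{\ell-k}$ exactly when the machine completes an announcement of $k$ at step $\ell$. Such an announcement has $k\le\ell$, and $\ell$ steps can be simulated in linear space. Every $k$ is announced finitely often if, and only if, $\mu(\ell)\to\infty$. $\square$

## 3. Delay and contagion

We first isolate the mechanism that defeats common learning. It is convenient to describe a source as a sequence of independent *packets*. A packet is a pair of words of equal length, shown letter by letter to the two agents.

Let $\theta\in\{1/8,1/4\}$ with a uniform prior, and draw the packets

$$(0,0),\qquad(1,1),\qquad(10,01)$$

with probabilities $1-2\theta$, $\theta$ and $\theta$. Thus a bell rings from time to time, and agent 2 hears it either at once or one round late. Both sources are ergodic and have two states. Each agent learns $\theta$ from the frequency $2\theta/(1+\theta)$ of rings.

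**Proposition 3.1.** *For $q>8/9$, the value $\theta=1/4$ is not common $q$-belief at any history of $S_{1/4}$.*

*Proof.* We work in $S_{1/4}$ at horizon $t$. A word with $k\ge1$ rings, the last of them in round $s$, has *rank* $(k,t-s)$. Ranks are ordered lexicographically, with the word $0^t$ at the bottom.

Suppose that agent 1 sees such a word. Given the packets before round $s$, the last ring is delayed with probability at least $1/2$. In that case the word of agent 2 has smaller rank.

Suppose that agent 2 sees such a word, and condition on the packets up to her $(k-1)$-th ring. One possible continuation has the $k$-th ring on time and no further ring. Delaying that ring multiplies the probability by $2$. Starting a further delayed ring in round $t$ multiplies it by $1/2$. There are no other variants. So with probability at least $1/(3\cdot\frac32)=2/9$, the word of agent 1 has the same rank.

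By descent, every nonempty $p$-evident event with $p>7/9$ contains a history at which some agent sees $0^t$. Her posterior of $1/4$ is then at most $1/2$. The claim follows from Lemma 2.1(ii). $\square$

That random delays can destroy common learning was observed by Steiner and Stewart [13]. The feature we need is that the earlier delays leave the number of rings unchanged. Beliefs can therefore remove the rings one at a time, at a cost per step that does not depend on $t$.

## 4. Common learning in ergodic sources

### 4.1 The construction

Fix an automaton $\mathcal A$. We build sources $S_0$ and $S_1$ for two agents, with a uniform prior. Throughout this section, the constants implicit in $O$, $\Omega$ and $\Theta$ depend only on $\mathcal A$.

Take fresh letters $\mathtt z,\mathtt c,\mathtt d,\mathtt e$ and a blank $\square$. A *block* is a word of one of four kinds:

- a configuration of $\mathcal A$;
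- a *$\mathtt z$-block* $\vdash\mathtt z^m\dashv$;
- a *$\mathtt c$-block* $\vdash\mathtt c^m\dashv$;
- a *decoy* $\vdash\mathtt c^m\mathtt d\dashv$.

Here $m\ge1$. With $\lambda=1/(4|T|)$, the *weight* of a block $u$ is $w(u)=(2\lambda)^{|u|}$ if $u$ is a decoy, and $w(u)=\lambda^{|u|}$ otherwise.

The source $S_0$ emits independent packets of the following types.

| Type | Agent 1 | Agent 2 | Range |
|---|---|---|---|
| blank | $\square$ | $\square$ | |
| idle | $u$ | $u$ | any block $u$ |
| shift | $u\,\square$ | $\square\,u$ | any block $u$ |
| growth | $\vdash\mathtt z^m\dashv\square$ | $\vdash\mathtt z^{m+1}\dashv$ | $m\ge1$ |
| guess | $\vdash\mathtt z^{\ell+1}\dashv$ | $\vdash s_0\mathtt a^k\mathtt b^{\ell-k}\dashv$ | $0\le k\le\ell$ |
| step | $u$ | $u'$ | $u'$ the successor of configuration $u$ |
| exit | $\vdash s_f\mathtt b^\ell\dashv$ | $\vdash\mathtt c^{\ell+1}\dashv$ | $\ell\ge0$ |

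Each type is a finite disjoint union of patterns, and each pattern consists of fixed letters and at most two segments of variable length. To draw a packet, choose a pattern uniformly and fill its segments letter by letter. Each admissible letter is appended with probability $\lambda$, and the segment ends with the remaining probability. There are two exceptions: the letter $\mathtt a$ in a guess has probability $\lambda/2$, and the letter $\mathtt c$ in a decoy has probability $2\lambda$.

The *first* packet is conditioned to be neither blank nor a shift. This multiplies the probabilities of the other types by a constant.

Generating a packet requires only the current position in its pattern and, for shifts, a buffer of one letter. Every state leads to the end of a packet, from where any packet may start, and the blank packet is a loop of length one. Hence $S_0$ is a finite ergodic source. Packet lengths have exponential tails, and the probabilities satisfy two estimates.

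- **(W1)** A packet that shows the block $u$ to agent 1 has probability $\Theta(w(u))$. The exception is a guess with parameter $k$, which has probability $\Theta(2^{-k}w(u))$.
- **(W2)** For either agent, the packets that show her a given block $u$ have total probability $O(w(u))$.

For (W2), note that the guesses contribute a geometric sum, and only boundedly many other packets show $u$.

The source $S_1$ shows the same word to both agents. It emits the packet $(\mathtt e,\mathtt e)$ with probability $1/2$. Otherwise it emits $(u\mathtt e,u\mathtt e)$, where the $\mathtt c$-block $u$ is drawn as above, with probability $\Theta(\lambda^{|u|})$. This source is ergodic too.

The letter $\mathtt e$ never occurs in $S_0$. So at a horizon $t\ge3$, only two words can occur under both parameters.

- The unfinished block $\vdash\mathtt c^{t-1}$ has probability $\Omega((2\lambda)^t)$ in $S_0$, because of the decoys, and $O(\lambda^t)$ in $S_1$. The posterior of $0$ is $1-O(2^{-t})$.
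- The finished block $\vdash\mathtt c^{t-2}\dashv$ has probability $\Theta(\lambda^t)$ in both sources. The posterior of $0$ is bounded away from $1$.

Both words require a first packet of length at least $t$. Consequently, outside an event of exponentially small probability, each agent knows the parameter with certainty.

### 4.2 Clearing a history

Fix a horizon $t\ge3$. Call a word of $S_0$ *anchored* if it begins with a complete $\mathtt z$-block $u$. Let $r$ be the number of blocks that begin in the word, the last of which may be unfinished. The *rank* of the word is

- $(1,t-|u|)$ if $r=1$;
- $(r,t-s)$ if $r\ge2$ and the last block begins in round $s$.

In the lexicographic order, the least rank belongs only to the word $y_t={\vdash\mathtt z^{t-2}\dashv}$.

**Lemma 4.1.** *There is a constant $\varepsilon>0$, independent of $t$, with the following properties in $S_0$.*

(i) *Given that agent 2 sees a particular anchored word, agent 1 sees an anchored word of the same rank with probability at least $\varepsilon$.*

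(ii) *Given that agent 1 sees a particular anchored word other than $y_t$, agent 2 sees an anchored word of smaller rank with probability at least $\varepsilon$.*

*Proof.* An *outcome* is the sequence of all packets that start by round $t$. Its probability is the product of the probabilities of these packets. Fix an agent $i$ and an anchored word $y$ with $r$ blocks, and consider the outcomes that show her $y$.

The blocks of $y$ come from the first $r$ non-blank packets. A further non-blank packet can occur only if $i=2$, and it is then a shift starting in round $t$. We transform the outcome as follows.

1. Let $u$ be the full block shown to $i$ by the $r$-th non-blank packet. If $i=2$, replace this packet by the idle packet of $u$. If $i=1$, replace it by the shift of $u$ when $r\ge2$, and by the growth packet of $u$ when $r=1$.
2. If $r\ge2$, replace the first packet by the idle packet of the block that it shows to $i$.
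3. Delete the further shift, if there is one.

All blocks of $y$ keep their positions, and blank packets fill the remaining rounds up to $t$. The new packets fit. An idle packet occupies only the rounds of its block. The shift or growth packet in step 1 needs one more round, which is either blank in $y$ or beyond the horizon. So the result is an outcome that again shows $y$ to agent $i$.

In the new outcome, the word of the other agent is anchored. If $i=2$, it has the same rank as $y$. If $i=1$ and $r=1$, its only block is one letter longer. If $i=1$ and $r\ge2$, its $r$-th block begins one round later, or no longer begins within the horizon. In the last two cases the rank decreases.

It remains to compare probabilities. An outcome with a given image is determined by the packets, at most three, that were replaced or deleted. By (W1) and (W2), the possible originals of a replaced packet have total probability at most a constant times that of the replacement. The possible deleted packets have total probability at most $1$. The number of blank packets changes by at most three.

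Hence the preimages of an outcome have total probability at most $C$ times its own, for a constant $C$. Summing over the images shows that they have conditional probability at least $1/C$ given $y$. $\square$

### 4.3 Complexity

**Proposition 4.2.** *There are constants $\kappa,C>0$ and $\rho<1$ such that, for all $t\ge3$ and $0<q<1$:*

(i) *if $1-q<\kappa\,2^{-\mu(t-3)}$, then $f_t(0,q)\ge\kappa$;*

(ii) *if $1-q\ge C\,(2^{-\mu(t-3)}+2^{-t})$, then $f_t(0,q)\le C\rho^t$;*

(iii) *$f_t(1,q)\le C\rho^t$.*

*Proof.* (i) Put $k=\mu(t-3)$, which is finite by the hypothesis. With a positive probability independent of $t$, the first packet is the idle packet of $\vdash\mathtt z\dashv$. We show that, for $\kappa$ small enough, the parameter $0$ is not common $q$-belief at any such history.

Otherwise, Lemma 2.1(ii) gives a $(2q-1)$-evident event $F$ that contains the history and on which all posteriors of $0$ are at least $q$. If an information set meets $F$, then so does each of its subsets of conditional probability above $2(1-q)$. By Lemma 4.1 and descent on the rank, $F$ contains a history at which agent 1 sees $y_t$.

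By (W2), the probability that an agent's entire word is a given block, other than a decoy, is $O(\lambda^t)$. By (W1), the guess with parameter $k$ thus has conditional probability $\Omega(2^{-k})$ given $y_t$. So $F$ contains a history at which agent 2 sees the initial configuration on $\mathtt a^k\mathtt b^{t-3-k}$.

Likewise, each idle, step or exit packet of length $t$ along the ensuing computation has conditional probability $\Omega(1)$, given the word of either agent. An idle packet passes the current configuration from agent 2 to agent 1. A step packet then shows its successor to agent 2. Hence $F$ follows the computation to its accepting configuration and, through the exit packet, contains a history at which agent 2 sees $\vdash\mathtt c^{t-2}\dashv$.

There her posterior of $0$ is bounded away from $1$. For small $\kappa$ this is a contradiction.

(ii) Call a word of length $t$ *doomed* if it is $\vdash\mathtt c^{t-2}\dashv$, or a configuration from which $\mathcal A$ accepts. Let $F$ consist of the histories of $S_0$ at which neither word is doomed. Outside $F$ the first packet has length at least $t$, so $P_0(F)\ge1-C\rho^t$. On $F$, all posteriors of $0$ are $1-O(2^{-t})$.

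Suppose that an information set meets both $F$ and its complement. Then at one of its histories, the other agent's word is doomed and the owner's word is not. Consider the first packet of that history.

- It is neither blank nor a shift, by construction.
- It is not a growth packet, since these show only $\mathtt z$-blocks.
- It is not an idle, step or exit packet. For these, either both words are doomed or neither is. In the case of a step, this holds because $\mathcal A$ is deterministic and stops on acceptance.

So the packet is a guess with an accepted input, and the information set is that of agent 1 at $y_t$. By (W1), the complement of $F$ has conditional probability

$$O\Big(\sum_{k\ge\mu(t-3)}2^{-k}\Big)=O\big(2^{-\mu(t-3)}\big)$$

in this set. Every other information set that meets $F$ is contained in $F$. Lemma 2.1(i) now gives the claim.

(iii) The histories of $S_1$ that contain $\mathtt e$ form a $1$-evident event on which both posteriors of the parameter $1$ equal one. Its complement has exponentially small probability. $\square$

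**Theorem 4.3.** *The question whether a learning structure is commonly learned is $\Pi^0_3$-complete. It remains so for two agents and two ergodic sources, where each agent knows the parameter with certainty outside an event of exponentially small probability.*

*Proof.* For rational $q$, the number $f_t(\theta,q)$ can be computed exactly by enumerating the events of a finite space. By monotonicity in $q$, common learning is equivalent to

$$\forall m\ge2\ \ \exists t_0\ \ \forall t\ge t_0:\quad \max_\theta f_t(\theta,1-1/m)\le1/m .$$

This is a $\Pi^0_3$ statement.

For hardness, note that $S_0$ and $S_1$ are computable from $\mathcal A$. If $\mu(\ell)\to\infty$, parts (ii) and (iii) of Proposition 4.2 give common learning. Otherwise, there is a $k$ with $\mu(\ell)\le k$ for infinitely many $\ell$. For any fixed $q$ with $0<1-q<\kappa2^{-k}$, part (i) then gives $f_t(0,q)\ge\kappa$ infinitely often. Lemma 2.3 completes the reduction. $\square$

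**Corollary 4.4.** *There is a commonly learned structure of this kind for which no computable function $g$ satisfies $f_t(0,1-1/m)\le1/m$ for all $m\ge2$ and all $t\ge g(m)$.*

*Proof.* Define $\mathcal A$ as in Lemma 2.3, from a machine that announces each member of the halting set exactly once. Then $\mu(\ell)\to\infty$, so the structure is commonly learned.

Suppose that $g$ exists. Given $k$, choose an integer $m\ge2$ with $m>2^k/\kappa$. By Proposition 4.2(i), we have $\mu(t-3)>k$ for all $t\ge\max(3,g(m))$. So $k$ is announced within $g(m)$ steps or never. This decides the halting problem. $\square$

## 5. Independent slices

The contagion above is possible because the boundaries between blocks can move. Towards a positive result, we first study independent components with fixed boundaries. In a product space, an agent's information sets are the products of her information sets in the factors.

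**Proposition 5.1.** *Fix a finite family of finite probability spaces with information partitions for $n$ agents, and let $0<p<1$. There is a constant $K$ such that, in any finite product of members of the family, every event $D$ is disjoint from some $p$-evident event $F$ with $1-P(F)\le K\,P(D)$.*

For $p<1/n$, the critical path theorem of Kajii and Morris [8] gives such a bound in every information structure. Here $p$ may be arbitrarily close to $1$. The difficulty is that subgroups of agents may share information, so we track all possible partitions at once.

Discard points of probability zero, and let $Z$ be the disjoint union of the spaces in the family. A *view* is a partition of $Z$ in which every class lies within one space. Each agent has a view. We write $|X|$ for the number of classes of a view $X$, and $X\le Y$ if $Y$ refines $X$. The finest common coarsening $X\wedge Y$ is again a view. Applied coordinatewise, a view $X$ partitions any product into *$X$-cells*.

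The next lemma is a form of the Ahlswede–Gács inequality [1]. We include a proof by the standard entropy method.

**Lemma 5.2.** *There is an $\eta\in(0,1/2]$, depending only on the family, with the following property. Let $h$ be an $(X\wedge Y)$-cell, let $A$ be a union of $X$-cells, and let $0<\delta\le1$. If $B$ is a union of $Y$-cells $c\subseteq h$ with $P(A\mid c)\ge\delta$, then*

$$P(B\mid h)\le\delta^{-3}\,P(A\mid h)^{1+\eta}.$$

*Proof.* First consider one class of $X\wedge Y$ in $Z$, with its conditional law $\nu$. For a law $\xi$ on this class, let $\xi_X$ be its image on the $X$-classes. Let $T_X\xi$ be the law with the same image that is proportional to $\nu$ within each $X$-class. The chain rule for relative entropy and Pinsker's inequality give

$$\mathrm{KL}(\xi\|\nu)-\mathrm{KL}(\xi_X\|\nu_X)=\mathrm{KL}(\xi\|T_X\xi)\ge\tfrac12\|\xi-T_X\xi\|_1^2,$$

and similarly for $Y$.

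The class is connected through overlapping $X$-classes and $Y$-classes. So the only vectors fixed by both linear maps $T_X$ and $T_Y$ are the multiples of $\nu$. Hence $x\mapsto(x-T_Xx,\,x-T_Yx)$ vanishes at $\nu$ and is injective on vectors of sum zero. It follows that the two squared norms add up to at least a positive constant times $\|\xi-\nu\|_1^2$. Since $\mathrm{KL}(\xi\|\nu)\le\|\xi-\nu\|_1^2/\min\nu$, we obtain

$$\mathrm{KL}(\xi_X\|\nu_X)+\mathrm{KL}(\xi_Y\|\nu_Y)\le(2-\eta)\,\mathrm{KL}(\xi\|\nu).\tag{1}$$

There are finitely many views and classes, so one $\eta\in(0,1/2]$ serves for all of them.

Inequality (1) extends to the product law $\nu=P(\cdot\mid h)$ and any law $\xi$ on $h$. To see this, expand the terms on the left by the chain rule. By convexity, conditioning each coordinate on the earlier coordinates themselves, rather than on their classes, can only increase these terms. Now apply (1) to each coordinate and sum.

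We may assume that $B$ is nonempty. Take $\xi=P(\cdot\mid A\cap B)$. Then $\mathrm{KL}(\xi\|\nu)=-\log\nu(A\cap B)$, and the terms on the left of (1) are at least $-\log\nu(A)$ and $-\log\nu(B)$. Therefore

$$\nu(A)\,\nu(B)\ge\nu(A\cap B)^{2-\eta}\ge(\delta\,\nu(B))^{2-\eta}.$$

Solve for $\nu(B)$, using $(2-\eta)/(1-\eta)\le3$ and $1/(1-\eta)\ge1+\eta$. $\square$

*Proof of Proposition 5.1.* Let $N$ be the number of views, and put $R=|Z|$. We use thresholds $0<\varepsilon_1\le\dots\le\varepsilon_R=1-p$, to be chosen below independently of the product and of $D$.

For each view $Y$ we grow a union $B_Y$ of $Y$-cells, initially empty. Put $B=\bigcup_YB_Y$. A $Y$-cell $c$ is *eligible* if $c\not\subseteq B$ and $P(D\cup B\mid c)>\varepsilon_{|Y|}$. As long as eligible cells exist, choose one with $|Y|$ minimal and add it to $B_Y$.

The process terminates, since $B$ grows strictly. Let $F$ be the complement of $D\cup B$ at the end. An information set that meets $F$ is neither contained in $B$ nor eligible. Hence $F$ is $p$-evident.

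To bound $P(B)$, consider a cell $c$ at the moment it is added to $B_Y$. Put $k=|Y|$ and $\delta=\varepsilon_k/N$. The cell is disjoint from every $B_X$ with $X\le Y$, because such a set is a union of $Y$-cells. So either $D$ or some $B_X$ with $X\not\le Y$ has conditional probability at least $\delta$ in $c$. We *charge* $c$ to one such set. There are three cases.

- The $Y$-cells charged to $D$ have total probability at most $P(D)/\delta$.
- The $Y$-cells charged to $B_X$ with $|X|>k$ have total probability at most $P(B_X)/\delta$, where $B_X$ now denotes the final set.
- Suppose that $j=|X|\le k$. As $X\not\le Y$, we have $|X\wedge Y|\le j-1<k$. Fix an $(X\wedge Y)$-cell $h$, and let $A$ be the value of $B_X$ at the last time that a $Y$-cell in $h$ is charged to it. At that time $h\not\subseteq B$, and $h$ is not eligible, by the minimality of $k$. So $P(A\mid h)\le\varepsilon_{j-1}$. Every $Y$-cell $c\subseteq h$ charged to $B_X$ satisfies $P(A\mid c)\ge\delta$, since $B_X$ only grows. Applying Lemma 5.2 and summing over $h$ bounds the total probability of the charged cells by $\delta^{-3}\varepsilon_{j-1}^\eta P(B_X)$.

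Write $d=P(D)$ and $b_k=\sum_{|Y|=k}P(B_Y)$, and set

$$U_k=d+\sum_{j\ge k}b_j,\qquad W_k=d+\sum_{2\le j\le k}\varepsilon_{j-1}^\eta\,b_j,\qquad a_k=N^4\varepsilon_k^{-3}.$$

The three cases together give $b_k\le a_k(U_{k+1}+W_k)$.

We choose the thresholds downwards from $k=R$. Along the way we maintain an inequality $U_{k+1}\le C_kW_k$, where $C_k$ depends only on the thresholds already chosen. Initially $C_R=1$. Given $C_k$, we have

$$U_k=U_{k+1}+b_k\le E_kW_k,\qquad\text{where } E_k=(1+a_k)C_k+a_k .$$

For $k\ge2$, choose $\varepsilon_{k-1}\le\varepsilon_k$ with $E_k\varepsilon_{k-1}^\eta\le1/2$. Since $W_k\le W_{k-1}+\varepsilon_{k-1}^\eta U_k$, this yields $U_k\le2E_kW_{k-1}$, and we put $C_{k-1}=2E_k$.

At $k=1$ we obtain $1-P(F)\le U_1\le E_1W_1=E_1d$. $\square$

## 6. Learning under recurring common knowledge

Fix a source. Two histories are *connected* if they are joined by a chain in which consecutive histories share an information set of some agent. Following [2], the state is *common knowledge* at a history if all histories connected to it end in the same state. A round at which this holds is a *cut*, and the state reached there is a *cut state*. Round $0$ is always a cut. These notions refer to one source, as though the parameter were known.

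For a cut state $v$, let $\tau_v$ be the first cut after round $0$ in the source started at $v$. The source has *gaps of finite mean* if every $\tau_v$ has finite expectation. It has *bounded gaps* if every $\tau_v$ is bounded.

Independent signals have a cut in every round. An irreducible source in which a public signal reveals a designated state, as in [6], has gaps with exponential tails.

The *skeleton* of a history is the list of its cuts together with their states. The cuts divide the history into *slices*, the last of which may end without a cut. The next lemma is the probabilistic form of the reindexing argument in [2].

**Lemma 6.1.** *Connected histories have the same skeleton. Given the skeleton, the slices are independent. The law of a slice depends only on its length, its initial state, whether it ends at a cut and, if so, its final state.*

*Proof.* Prefixes of connected histories are connected. This proves the first claim.

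Suppose that a history $\pi$ has a cut with state $v$ in round $r$. Every chain starting at $\pi$ then passes through $v$ in round $r$, so its suffixes form a chain in the source started at $v$. Conversely, a chain of suffixes from $v$ can be prefixed with the first $r$ rounds of $\pi$. Applying this to each prefix of $\pi$ beyond round $r$, we see that the later cuts of $\pi$ are exactly the cuts of its suffix in the source started at $v$.

The histories with a given skeleton are therefore the free concatenations of admissible slices. Their probabilities multiply, by the Markov property. $\square$

Let $\gamma$ be the least positive transition probability. For $L\ge1$, let $\Lambda_L$ be the total length of the slices longer than $L$.

**Proposition 6.2.** *For all $0<p<1$ and $L\ge1$, there is a constant $K_L$ with the following property. For every horizon, every $m\ge0$ and every set $D$ of histories, some $p$-evident event $F$ disjoint from $D$ satisfies*

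$$1-P(F)\le P(\Lambda_L>m)+K_L\,\gamma^{-m}P(D).$$

*Proof.* Fix a skeleton $\sigma$ with $\Lambda_L\le m$. Call a slice *short* if its length is at most $L$. Let $D_\sigma$ be the set of tuples of short slices that can be completed to a history in $D$ with skeleton $\sigma$. Any particular choice of the long slices has conditional probability at least $\gamma^m$. Hence

$$P(D_\sigma\mid\sigma)\le\gamma^{-m}P(D\mid\sigma).$$

By Lemma 6.1, the short slices form a product of spaces from a finite family, which depends only on the source and on $L$. Proposition 5.1 gives a $p$-evident event $F_\sigma$ in this product that avoids $D_\sigma$ and misses probability at most $K_LP(D_\sigma\mid\sigma)$.

Let $F$ consist of the histories that have such a skeleton $\sigma$ and whose short slices lie in $F_\sigma$. Each agent knows the skeleton. Given the skeleton, her observations on the long slices are independent of the short ones. So $F$ is $p$-evident. It avoids $D$, and averaging over $\sigma$ gives the bound. $\square$

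**Theorem 6.3.** *If all sources of a learning structure have gaps of finite mean, then the structure is commonly learned if, and only if, it is individually learned. If the gaps are bounded, then for every $0<p<1$ there is a constant $K$ such that, for all $\theta$ and $t$,*

$$e_t(\theta,p^2)\le f_t(\theta,p^2)\le K\,e_t(\theta,p).$$

*Proof.* Fix $\theta$ and $p$. Apply Proposition 6.2 in $S_\theta$ to the set of histories at which some posterior of $\theta$ is below $p$. By Lemma 2.1(i),

$$f_t(\theta,p^2)\le P_\theta(\Lambda_L>m)+K_L\,\gamma^{-m}e_t(\theta,p).\tag{2}$$

If the gaps are bounded, take $L$ to be the bound and $m=0$.

Now suppose that the gaps have finite mean and that the structure is individually learned. Put

$$\delta_L=\max_v\,\mathbb E\big[\tau_v\mathbf 1_{\tau_v>L}\big],$$

where $v$ ranges over the cut states. Then $\delta_L\to0$ as $L\to\infty$.

Every slice starts at one of the rounds $0,\dots,t-1$. Given the history up to a cut with state $v$, the distance to the next cut is distributed as $\tau_v$, by the proof of Lemma 6.1. Hence $\mathbb E[\Lambda_L]\le t\delta_L$.

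By Section 2.2, the error $e_t(\theta,p)$ decays exponentially. So we can choose $\alpha>0$, independently of $L$, with $\gamma^{-\alpha t}e_t(\theta,p)\to0$. Taking $m=\alpha t$ in (2) and applying Markov's inequality gives

$$\limsup_{t\to\infty}f_t(\theta,p^2)\le\delta_L/\alpha .$$

As $L$ is arbitrary, the structure is commonly learned. The converse follows from $e_t\le f_t$. $\square$

Bounded gaps can be recognised from first-order knowledge alone. The state is *mutual knowledge* at a history if, for each agent, all histories in her information set end in that state.

**Theorem 6.4** (Berwanger and Mathew [2])**.** *For a finite graph with observations, the following are equivalent:*

- *the state is mutual knowledge infinitely often on every infinite path;*
- *the state is common knowledge infinitely often on every infinite path;*
- *the knowledge gaps are uniformly bounded.*

*The property is decidable in nondeterministic logarithmic space.*

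In [2], observations are attached to states. To apply the theorem to a source, subdivide each transition by a state that carries its observations, and give all original states one fixed observation. Knowledge of a subdividing state implies knowledge of its successor, so the three properties are unaffected. Together with Theorems 2.2 and 6.3, this yields a tractable class.

**Corollary 6.5.** *Consider the learning structures in which, for each source, the state is mutual knowledge infinitely often on every path. Membership in this class is decidable in nondeterministic logarithmic space. Within the class, common learning is decidable in polynomial time. Whenever it occurs, it is exponentially fast and satisfies $f_t(\theta,p^2)\le K\,e_t(\theta,p)$.*

## 7. Conclusion

For hidden Markov signals, individual learning is decidable in polynomial time, whereas common learning is $\Pi^0_3$-complete. The gap between the counterexample and the sufficient conditions of [6] therefore cannot be closed by any effective test, even among ergodic sources. Nor does the agreement of learning rates proved in [7] extend to ergodic sources, not even up to a computable distortion.

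The positive results in [5, 7] construct evident events from empirical frequencies, through a contraction in norm or in relative entropy. Later work addresses parameters that are only partially identified [4] and agents on a network [11]. Our argument starts from an arbitrary unlikely event and bounds the doubt that it can generate. This is why it needs no assumption on the support of the signals, and why it bounds the failure probability up to a constant factor when the gaps are bounded.

The results have two limits. The hard instances start from a non-stationary distribution and use observations that are impossible in certain states or under one parameter. Theorem 4.3 makes no claim about subclasses that exclude these features. In the other direction, we do not know whether Theorem 6.3 remains true when the gaps are almost surely finite but have infinite mean.

## References

[1] R. Ahlswede, P. Gács, Spreading of sets in product spaces and hypercontraction of the Markov operator, *Annals of Probability* 4 (1976) 925–939.

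[2] D. Berwanger, A. B. Mathew, Infinite games with finite knowledge gaps, *Information and Computation* 254 (2017); arXiv:1411.5820.

[3] D. Berwanger, M. van den Bogaard, Consensus game acceptors, in: *Developments in Language Theory*, 2015.

[4] M. W. Cripps, Common identification and common learning, arXiv:2406.20029, 2024.

[5] M. W. Cripps, J. C. Ely, G. J. Mailath, L. Samuelson, Common learning, *Econometrica* 76 (2008) 909–933.

[6] M. W. Cripps, J. C. Ely, G. J. Mailath, L. Samuelson, Common learning with intertemporal dependence, *International Journal of Game Theory* 42 (2013) 55–98.

[7] M. Frick, R. Iijima, Y. Ishii, Learning efficiency of multiagent information structures, *Journal of Political Economy* 131 (2023) 3377–3414.

[8] A. Kajii, S. Morris, The robustness of equilibria to incomplete information, *Econometrica* 65 (1997) 1283–1309.

[9] S. Kiefer, A. P. Sistla, Distinguishing hidden Markov chains, in: *Logic in Computer Science*, 2016.

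[10] D. Monderer, D. Samet, Approximating common knowledge with common beliefs, *Games and Economic Behavior* 1 (1989) 170–190.

[11] O. Rospuskova, O. Tamuz, J. Zhang, Local global games and network common learning, arXiv:2607.28821, 2026.

[12] A. Rubinstein, The electronic mail game: strategic behavior under "almost common knowledge", *American Economic Review* 79 (1989) 385–391.

[13] J. Steiner, C. Stewart, Communication, timing, and common learning, *Journal of Economic Theory* 146 (2011) 230–247.
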